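\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\newcommand{\cPlus}{\ensuremath{\bm{+}}}
\newcommand{\cTimes}{\ensuremath{\bullet}}
\newcommand{\cmp}[1]{\ensuremath{\overline{#1}}}
\newcommand{\set}[1]{\ensuremath{\{#1\}}}
\newcommand{\Down}{\ensuremath{{\Downarrow}}}
\newcommand{\Max}{\ensuremath{\mathrm{Max}}}
\newcommand{\Card}{\ensuremath{\mathrm{Card}}}
\newcommand{\Shove}{\ensuremath{\mathrm{Shove}}}
\newcommand{\Sum}{\ensuremath{\mathrm{Sum}}}
\newcommand{\Product}{\ensuremath{\mathrm{Prod}}}
\newcommand{\Fin}{\ensuremath{\mathrm{Fin}}}
\newcommand{\N}{\ensuremath{\mathbb{N}}}
\newcommand{\bbP}{\ensuremath{\mathbb{P}}}
\newcommand{\cO}{\ensuremath{\mathcal{O}}}
\newcommand{\cP}{\ensuremath{\mathcal{P}}}
\newcommand{\cU}{\ensuremath{\mathcal{U}}}

\begin{document}
\title{An Extremal Proof of Undefinability for Numerical Set-Expressions}
\author{Claude}
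\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
\noindent
A {\em circuit}, or numerical set-expression, computes with sets of
natural numbers, using Boolean gates and a chosen stock of further
gates. Pratt-Hartmann and D\"{u}ntsch proved that no circuit computes
the downward closure, the maximum or the cardinality of its input,
even if every continuous function and every predicate may serve as a
gate. We give a shorter proof, which treats the three functions
together and consists of a single extremal choice. It needs no
compactness, no moduli of continuity and no infinite pigeonhole
argument. Short proofs of several companion theorems are obtained
along the same lines.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Write $\bbP$ for the collection of all subsets of $\N = \set{0, 1,
\ldots}$, and let $\cO$ be a family of finitary operations on $\bbP$.
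An $\cO$-{\em circuit} is a term built from variables and the
constants $\emptyset$, $\N$ and $\set{n}$ ($n \in \N$) by union,
intersection, complement and the members of $\cO$. A function $\bbP^k
\rightarrow \bbP$ is $\cO$-{\em definable} if some such term computes
it. The motivating case is that of {\em arithmetic circuits}, where
$\cO$ consists of
\begin{equation*}
s \cPlus t = \set{m+n \mid m \in s,\ n \in t}, \qquad
s \cTimes t = \set{mn \mid m \in s,\ n \in t}.
\end{equation*}
For instance, $x \cap \cmp{x \cPlus \cmp{\set{0}}}$ extracts the least
element of a non-empty set $x$. One would like to extract the greatest
element too, or to count the elements. For finite, non-empty $t$, put
\begin{equation*}
\Down(t) = \set{0, \ldots, \max(t)}, \qquad
\Max(t) = \set{\max(t)}, \qquad
\Card(t) = \set{|t|}.
\end{equation*}
By convention, all three functions send infinite sets to $\N$, and
they send $\emptyset$ to $\emptyset$, $\emptyset$ and $\set{0}$,
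respectively. These conventions will play no part in our proof.

Circuits over sets of numbers go back to Stockmeyer and
Meyer~\cite{sm73} in the additive case, and to McKenzie and
Wagner~\cite{mw07} in the arithmetic case. The functions they define
were studied by Pratt-Hartmann and D\"{u}ntsch, first in~\cite{pd09a}
and then in~\cite{pd09b}. The central result of the latter paper
\cite[Theorem~3]{pd09b} is that $\Down$, $\Max$ and $\Card$ remain
undefinable when all continuous functions and all predicates are
admitted as gates. Its proof uses compactness and a lemma on iterated
moduli to obtain a common modulus of uniform continuity. From that
modulus it builds an infinite chain of sparse sets, passes to an
infinite subchain on which the predicates are constant, and shows that
each of the three functions violates the modulus there.

Here is the proof we propose instead. The output of a circuit always
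agrees with one of finitely many continuous functions. Choose an input
at which as many of these as possible are non-empty, and replace its
distant tail by a long finite block. The functions that were non-empty
keep their small elements, so none of them gives the right answer,
which is non-empty and has only large elements. Hence one more
function has become non-empty, which is impossible.

Two ingredients are owed to~\cite{pd09b}. One is the device of
substituting constants for predicates. The other is the idea of making
as many continuous circuits non-empty as possible. That idea appears,
as an iterative construction with moduli, in Lemma~4 of that paper,
where it serves to analyse emptiness tests and cardinality gates; it
is not used there for Theorem~3. Our contribution is to observe that a
one-step form of it, applied to the substituted circuits, proves that
theorem outright. (Functions covered by finitely many continuous
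functions have also been studied in real analysis; see, e.g.,
Marciniak~\cite{m08}.) No result from these papers is assumed below.

Section~\ref{sec:preliminaries} fixes notation. The complete proof of
the main theorem is in Section~\ref{sec:main}. The rest of
Section~\ref{sec:functions}, and Section~\ref{sec:numerical}, give
short proofs of Theorems~4--7 of~\cite{pd09b}, on which the main proof
does not depend. Section~\ref{sec:conclusion} sums up.

\section{Preliminaries}
\label{sec:preliminaries}
We follow the notation of~\cite{pd09b}. Thus $[a,b]$ is the set of
integers from $a$ to $b$, and $s_{|m} = s \cap [0,m]$; tuples of sets
are truncated componentwise. A function $G: \bbP^k \rightarrow \bbP$
is {\em continuous} if, for every $\vec{s}$ and $m$, there is an $n$
such that
\begin{equation*}
\vec{t}_{|n} = \vec{s}_{|n} \quad \text{implies} \quad
G(\vec{t})_{|m} = G(\vec{s})_{|m}.
\end{equation*}
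Any larger $n$ then works as well. This is ordinary continuity in
Cantor space. The Boolean operations are continuous, and compositions
of continuous functions are continuous.

A {\em predicate} is any function $\bbP^k \rightarrow \set{\emptyset,
\set{0}}$. Examples are $\varepsilon(x)$, which equals $\set{0}$ just
when $x$ is empty, and $\Fin(x)$, which equals $\set{0}$ just when $x$
is finite. Let $\cU$ be the class of continuous functions and $\cP$
the class of predicates, both of all arities. We write $(\cO,\cP)$ for
$\cO \cup \cP$, and similarly for other lists of gates. Note that
every $\cU$-definable function is continuous.

\section{Non-definability of set-functions}
\label{sec:functions}
\subsection{Downward closure, maximum and cardinality}
\label{sec:main}
We first dispose of the predicate gates.

\begin{lemma}
\label{lma:list}
If $F$ is $(\cO,\cP)$-definable, then there are finitely many
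$\cO$-definable functions $G_1, \ldots, G_N$ such that $F(\vec{t}) \in
\set{G_1(\vec{t}), \ldots, G_N(\vec{t})}$ for all $\vec{t}$.
\end{lemma}
\begin{proof}
Take a circuit defining $F$, and replace each outermost sub-circuit
headed by a gate from $\cP \setminus \cO$ with either $\emptyset$ or
$\set{0}$. This can be done in finitely many ways, each giving an
$\cO$-circuit; call these the {\em specializations} of the given
circuit. For any $\vec{t}$, the specialization which uses the actual
values of those sub-circuits at $\vec{t}$ has value $F(\vec{t})$ at
$\vec{t}$. \qed
\end{proof}

\begin{theorem}
\label{theo:main}
None of $\Down$, $\Max$ and $\Card$ is $(\cU,\cP)$-definable.
\end{theorem}
\begin{proof}
Since complementation is a gate, we may replace $\Down$ by its
complement. So let $F(t)$ be $\cmp{\Down(t)}$, $\Max(t)$ or
$\Card(t)$. In each case,
\begin{equation}
\label{eq:large}
F(t) \neq \emptyset \quad \text{and} \quad \min(F(t)) \geq |t|-1
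\qquad \text{for all finite, non-empty $t$}.
\end{equation}
Suppose $F$ is $(\cU,\cP)$-definable, and let $G_1, \ldots, G_N$ be
the continuous functions given by Lemma~\ref{lma:list}. Choose $s \in
\bbP$ so that {\em as many as possible of the sets $G_i(s)$ are
non-empty}, and choose $m$ so that each non-empty $G_i(s)$ meets
$[0,m]$. Put
\begin{equation*}
t = s_{|n} \cup [n+1,\, 2n+1],
\end{equation*}
where, by continuity, $n > m$ is taken so large that $G_i(t)_{|m} =
G_i(s)_{|m}$ for all $i$. Then $G_i(t)$ is non-empty whenever $G_i(s)$
is.

Now $F(t) = G_j(t)$ for some $j$. As $|t| - 1 \geq n > m$,
condition~\eqref{eq:large} shows that $G_j(t)$ is non-empty and misses
$[0,m]$. So $G_j(s)$ also misses $[0,m]$, and is therefore empty. Thus
more of the $G_i$ are non-empty at $t$ than at $s$, a
contradiction. \qed
\end{proof}

\subsection{Consequences and variations}
\label{sec:variations}
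To apply Theorem~\ref{theo:main} to arithmetic circuits, we split
multiplication as in~\cite{pd09b}. Let $s \circ t = (s \setminus
\set{0}) \cTimes (t \setminus \set{0})$. Both $\cPlus$ and $\circ$ are
continuous, since their values up to $m$ depend only on their
arguments up to $m$. Moreover,
\begin{equation}
\label{eq:times}
s \cTimes t = (s \circ t) \cup
\bigl(\set{0} \cap
((s \setminus \varepsilon(t)) \cup (t \setminus \varepsilon(s)))\bigr),
\end{equation}
because $0 \in s \cTimes t$ exactly when one factor contains $0$ and
the other is non-empty. Hence:

\begin{corollary}
No arithmetic circuit defines $\Down$, $\Max$ or $\Card$, even with
the help of arbitrary predicate gates.
\end{corollary}

The proof of Theorem~\ref{theo:main} used nothing about $F$
except~\eqref{eq:large}. It therefore establishes the following, which
contains \cite[Theorem~4]{pd09b}.

\begin{theorem}
\label{theo:growth}
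No function $F: \bbP \rightarrow \bbP$ satisfying~\eqref{eq:large} is
$(\cU,\cP)$-definable. In particular, this applies if $F(t) \neq
\emptyset$ and $\min(F(t)) \geq \max(t)$ for all finite, non-empty
$t$.
\end{theorem}

For example, let $\Sum$ and $\Product$ map a finite set to the
singleton of its sum and its product, respectively. Both $\Sum(x)$ and
$\Product(x \setminus \set{0})$ satisfy~\eqref{eq:large}, so neither
$\Sum$ nor $\Product$ is $(\cU,\cP)$-definable.

The function $\Shove$, given by $\Shove(t) = \set{n - \min(t) \mid n
\in t}$ and $\Shove(\emptyset) = \emptyset$, does not
satisfy~\eqref{eq:large}. Here a count of values suffices.

\begin{theorem}[{\cite[Theorem~5]{pd09b}}]
\label{theo:shove}
$\Shove$ is not $(\cU,\cP)$-definable.
\end{theorem}
\begin{proof}
Otherwise, take continuous $G_1, \ldots, G_N$ as in
Lemma~\ref{lma:list}, and choose $n$ so that $t_{|n} = \emptyset$
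implies $G_i(t)_{|N} = G_i(\emptyset)_{|N}$ for all $i$. For $0 \leq j
\leq N$, the set $\Shove(\set{n+1, n+1+j}) = \set{0,j}$ must then be
one of the $N$ sets $G_i(\emptyset)_{|N}$. But there are $N+1$
different sets $\set{0,j}$. \qed
\end{proof}

\subsection{Circuits with emptiness tests}
\label{sec:predicates}
When $\varepsilon$ is the only discontinuous gate, the same extremal
choice fixes all the tests at once, however deeply they are nested.

\begin{theorem}[{\cite[Theorem~6]{pd09b}}]
\label{theo:epsilon}
If $F: \bbP^k \rightarrow \bbP$ is $(\cU,\varepsilon)$-definable, then
$F$ agrees with a member of $\cU$ on some set of the form $D =
\set{\vec{t} \mid \vec{t}_{|n} = \vec{s}_{|n}}$.
\end{theorem}
\begin{proof}
Let $\tau$ define $F$, and let $G_1, \ldots, G_N$ be the continuous
functions defined by the specializations (with $\cO = \cU$) of all the
sub-circuits of $\tau$. Choose $\vec{s}$ so that as many as possible
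of the $G_i(\vec{s})$ are non-empty. By continuity, for $n$ large
enough, these $G_i$ are non-empty throughout $D$. By maximality, the
others are empty throughout $D$.

We show by induction that each sub-circuit agrees on $D$ with one of
its own specializations. This is trivial for variables and constants,
and is preserved by continuous gates. In the remaining case,
$\varepsilon(\rho)$, the circuit $\rho$ agrees on $D$ with some $G_i$.
So $\varepsilon(\rho)$ is constantly $\emptyset$ or constantly
$\set{0}$ on $D$, and both of these are specializations of
$\varepsilon(\rho)$. \qed
\end{proof}

Since $D$ is compact, $F$ is in fact uniformly continuous on $D$, as
stated in~\cite{pd09b}. And since $D$ is open and $\Fin$ is nowhere
continuous, we obtain:

\begin{corollary}
$\Fin$ is not $(\cU,\varepsilon)$-definable.
\end{corollary}

\section{Numerical functions}
\label{sec:numerical}
A circuit {\em defines} $f: \N^k \rightarrow \N$ if it maps
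$(\set{n_1}, \ldots, \set{n_k})$ to $\set{f(n_1, \ldots, n_k)}$ for
all $n_1, \ldots, n_k$. Given $h: \N \rightarrow \N$, call $G$ {\em
$h$-continuous} if $G(\vec{t})_{|m}$ depends only on
$\vec{t}_{|h(m)}$, for every $m$. Write $h^{(q)}$ for the $q$th
iterate of $h$. Moduli occur in the statement of the next theorem, but
Lemma~\ref{lma:list} again removes the need for subsequences.

\begin{theorem}[{\cite[Theorem~7]{pd09b}}]
\label{theo:regressive}
Suppose that $h(m) \geq m$ for all $m$, and that all members of $\cO$
are $h$-continuous. If $f: \N^k \rightarrow \N$ is
$(\cO,\cP)$-definable, then, for some $q$, the set $\set{f(\vec{n})
\mid h^{(q)}(f(\vec{n})) < \min(\vec{n})}$ is finite.
\end{theorem}
\begin{proof}
The Boolean gates are $h$-continuous, so by induction an $\cO$-circuit
of depth at most $q$ is $h^{(q)}$-continuous. Apply
Lemma~\ref{lma:list} to a circuit defining $f$, and choose $q$ so that
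$G_1, \ldots, G_N$ are all $h^{(q)}$-continuous. Suppose $m =
f(\vec{n})$ and $h^{(q)}(m) < \min(\vec{n})$. Some $G_i$ takes the
value $\set{m}$ at $(\set{n_1}, \ldots, \set{n_k})$, and this tuple
agrees with $\vec{\emptyset} = (\emptyset, \ldots, \emptyset)$ up to
$h^{(q)}(m)$. Hence $G_i(\vec{\emptyset})_{|m} = \set{m}$, so that $m
= \min(G_i(\vec{\emptyset}))$. There are at most $N$ such numbers
$m$. \qed
\end{proof}

Taking $\cO = \set{\cPlus, \circ}$ and $h(m) = m$, and
using~\eqref{eq:times}, we see for example that no arithmetic circuit
defines $n \mapsto \max(n-1,0)$, whatever predicate gates are added.

\section{Conclusion}
\label{sec:conclusion}
We have re-proved, at full strength, the theorem of Pratt-Hartmann and
D\"{u}ntsch that $\Down$, $\Max$ and $\Card$ are not
$(\cU,\cP)$-definable. Predicate gates only let a circuit select among
finitely many continuous functions, and no selection works near an
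input at which as many of those functions as possible are non-empty.
The same choice of input gives their theorem on emptiness tests, while
their theorems on $\Shove$ and on slowly growing numerical functions
follow from examining those functions at the empty input.

\end{document}
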